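# Divide links are fibered: a proof region by region

Claude

*Autonomous unpublished manuscript*

**Table of contents**

1. Introduction
2. The open book of a connected divide
3. The monodromy
4. Examples and extensions

## §1. Introduction

Let $D\subset\mathbb R^2$ be the unit disk. A *divide* $P\subset D$ is a union of finitely many immersed arcs, which meet $\partial D$ exactly at their distinct endpoints, and transversally there, and whose only multiple points are transversal double points, the *crossings*. We regard the points of

$$S^3=\{(x,u)\in\mathbb R^2\times\mathbb R^2 \mid |x|^2+|u|^2=1\}$$

as vectors $u$ based at $p(x,u):=x\in D$. The fiber $p^{-1}(x)$ is a circle for $x\notin\partial D$ and a point for $x\in\partial D$. The vectors tangent to $P$ form the link $L(P)\subset S^3$. We give a short proof of the main theorem of A'Campo's paper [AC].

**Theorem** (A'Campo). *If the divide $P$ is connected, then $L(P)$ is fibered.*

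The proof cuts $S^3$ along $p^{-1}(P)$. Over each region of $D\setminus P$ lies a ball or a solid torus. This piece is a product, running from the vectors that enter the region to the vectors that leave it. For a ball this is automatic, and for a solid torus it holds because the tangent of a simple closed plane curve turns once. Color the regions like a chessboard. Passing through the black pieces and then through the white ones sweeps out $S^3$ exactly once, and this is the fibration. Section 2 contains the whole proof. Section 3 reads off the monodromy from the same pieces.

The proof in [AC], taken up again in [I2] and [AC-P], complexifies a Morse function adapted to $P$. It needs normal forms, a cut-off Hessian term, a small parameter, and a check of regularity both near the link and away from it (see Remark 1). Other approaches use Hopf plumbings [Hi, I1] or four-dimensional handles and shadows [I2, I-N]. On closed surfaces one can also use Giroux's contact Morse functions or, for convex geodesic divides, the geodesic flow; see [D-O].

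The closest earlier work is that on the geodesic flow. Our fiber surface is the one of Birkhoff and Fried [B, F]. Marty [Ma] follows the geodesic flow of a hyperbolic surface one face at a time, and obtains Dehn twists for the faces and the crossings. Dehornoy and Liechti [D-L] split the monodromy into a black and a white half, and note that the inward vectors of a face are isotopic to the outward ones; for the existence of the fibration they refer to [AC] and [I2]. What is added here is that the product structure of the pieces can be obtained directly, and that it proves the theorem by itself. No flow, Morse function, estimate, link diagram or induction is needed, and $P$ is not moved into any special position.

## §2. The open book of a connected divide

For a compact surface $A$, the *lens* $\Lambda(A)$ is $A\times[0,1]$ with each segment $\{v\}\times[0,1]$, $v\in\partial A$, collapsed to a point. Given a homeomorphism $T$ of $A$ fixing $\partial A$ pointwise, the identification $(v,1)\sim(Tv,0)$ turns $\Lambda(A)$ into the *open book* with page $A$, binding $\partial A$ and monodromy $T$. A link is *fibered* if there is a homeomorphism from an open book to $S^3$ taking the binding to the link. The second coordinate then fibers the link complement over $\mathbb R/\mathbb Z$. As usual in dimension 3, the smooth definition is equivalent (Remark 2).

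Besides the elementary topology of surfaces we use two classical facts.

(a) The tangent of a counterclockwise simple closed plane curve makes one positive turn [Ho].

(b) A homeomorphism between the boundaries of two balls extends to the balls, by coning. A homeomorphism between the boundaries of two solid tori extends if it takes a meridian to a curve that is contractible in the second solid torus [R, Ch. 2E].

**The page.** Let $P$ be connected and put $L:=L(P)$. The *regions* are the components of $D\setminus P$. Since $P$ is a mod 2 cycle relative to $\partial D$, we can color them black and white so that the two sides of each edge of $P$ have different colors.

A vector $(x,u)\in p^{-1}(P)\setminus L$ *enters* the region containing $x+tu$ and *leaves* the region containing $x-tu$, for small $t>0$. If $x$ is not a crossing, these regions have different colors. The circle over a crossing is cut by $L$ into four open arcs, which we call *quarters*. The vectors of a quarter enter and leave regions of the same color, and we give the quarter that color. Put

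$$G_b:=L\cup\{\text{white quarters}\},\qquad G_w:=L\cup\{\text{black quarters}\}.$$

These sets are closed, and $G_b\cap G_w=L$. Let $F$ consist of $L$, all quarters, and the vectors that cross an edge from white to black. Define $F'$ in the same way with the colors exchanged. Then

$$\begin{aligned}
F&=G_b\sqcup\{\text{vectors entering black}\}=G_w\sqcup\{\text{vectors leaving white}\},\\
F'&=G_b\sqcup\{\text{vectors leaving black}\}=G_w\sqcup\{\text{vectors entering white}\}.
\end{aligned}\tag{1}$$

The set $F$ is a compact surface with boundary $L$. Indeed, over an edge it is a band, the product of the edge with a closed half circle, whose long sides lie on $L$. The band narrows to a point over an endpoint of $P$. Over a crossing, four bands end on the four different half circles bounded by points of $L$. So each quarter lies on exactly two band ends, and at each of the four points of $L$ three band ends fit together to form a half disk.

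**The pieces.** The graph $P\cup\partial D$ is connected, so cutting $D$ along $P$ yields one closed disk with corners $\hat R$ for each region $R$. The region is *outer* if it meets $\partial D$, and *inner* otherwise. An outer region meets $\partial D$ in a single arc, since a path in $R$ joining two such arcs would separate $P$. Put

$$Y_R:=\{(x,u)\in\hat R\times\mathbb R^2\mid |x|^2+|u|^2=1\}.$$

For an inner region, $Y_R\cong\hat R\times S^1$ is a solid torus. For an outer region it is a ball, obtained by rotating the half disk $\hat R$ about its side on $\partial D$. In both cases the natural map $Y_R\to S^3$ takes the interior bijectively onto $p^{-1}(R)$, and the boundary into $p^{-1}(P)$.

Travel along the part of $\partial\hat R$ that lies on $P$, keeping $R$ on the left. The forward tangent vector traces a curve $\gamma_R\subset\partial Y_R$. At each corner we let it turn left through a quarter, whose color is opposite to that of $R$. The opposite vectors trace a curve $\bar\gamma_R$. For an inner region these are two disjoint essential circles on a torus. For an outer region they are two arcs that together form one circle on a sphere.

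They therefore divide $\partial Y_R$ into two annuli or two disks, $A_R$ and $A'_R$. The interior of $A_R$ maps bijectively onto the set of vectors entering $R$, and the interior of $A'_R$ onto the set of vectors leaving $R$.

**Lemma.** *There is a homeomorphism $h_R:\Lambda(A_R)\to Y_R$ with $h_R(v,0)=v$ and $h_R(A_R\times\{1\})=A'_R$.*

**Proof.** Choose a homeomorphism $\rho:A_R\to A'_R$ fixing the common boundary pointwise. The rules $(v,0)\mapsto v$ and $(v,1)\mapsto\rho(v)$ define a homeomorphism $\partial\Lambda(A_R)\to\partial Y_R$. If $R$ is outer, both spaces are balls, and it extends by (b).

If $R$ is inner, both spaces are solid tori. Let $a$ be an arc across the annulus $A_R$. The meridian $a\times\{0,1\}$ is sent to the loop $a\cdot\rho(a)^{-1}$. The class of a loop in $\pi_1(Y_R)=\mathbb Z$ is the number of turns made by $u$; let $k$ be this number for our loop. By (a), applied to the boundary of $R$ with its corners rounded, $\gamma_R$ has class $1$. Let $\tau_R$ be the Dehn twist of $A_R$ that adds to $a$ one loop parallel to $\gamma_R$. If we replace $\rho$ by $\rho\circ\tau_R^k$, the image of the meridian has class $k-k=0$, and (b) applies. $\square$

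**Theorem 1.** *For a connected divide $P$, the sphere $S^3$ is an open book with page $F$ and binding $L(P)$.*

**Proof.** Define $h_b:F\times[0,1]\to S^3$ as follows. If $v$ enters a black region $R$, let $h_b(v,t)$ be the image of $h_R(v,t)$. If $v\in G_b$, let $h_b(v,t)=v$. This map is continuous, since the compact surfaces $A_R$ of the black regions together map onto $F$, and on each $A_R\times[0,1]$ it is given by $h_R$. By (1) and the Lemma:

- the end map $S_b:=h_b(\cdot,1)$ is a continuous bijection $F\to F'$, hence a homeomorphism, and it fixes $G_b$ pointwise;
- $h_b$ maps $(F\setminus G_b)\times(0,1)$ bijectively onto the part of $S^3$ over the black regions.

The white regions give $h_w:F'\times[0,1]\to S^3$ and $S_w:F'\to F$ with the corresponding properties. Put $T:=S_w\circ S_b$. It is a homeomorphism of $F$ fixing $L$ pointwise.

We join $v$ to $Tv$ by its black path followed by a white path, spending no time on a path that is constant. For $v\in F\setminus L$ put

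$$\lambda=\lambda(v):=\frac{\operatorname{dist}(v,G_b)}{\operatorname{dist}(v,G_b)+\operatorname{dist}(S_bv,G_w)}.$$

The denominator is not zero, for otherwise $v=S_bv\in G_b\cap G_w=L$. Define

$$\Phi(v,t):=\begin{cases}
h_b(v,\,t/\lambda)&\text{if } t<\lambda,\\
S_bv&\text{if } t=\lambda,\\
h_w\big(S_bv,\,(t-\lambda)/(1-\lambda)\big)&\text{if } t>\lambda,
\end{cases}$$

and $\Phi(v,t):=v$ for $v\in L$. The black path is constant where $\lambda=0$, the white path is constant where $\lambda=1$, and both are constant on $L$. Nearby paths are uniformly close to these constants, however they are parametrized, so $\Phi$ is continuous on $F\times[0,1]$. Since $\Phi(v,0)=v$ and $\Phi(v,1)=Tv$, it induces a continuous map from the open book of $(F,T)$ to $S^3$.

The points of the open book are represented once each by the pairs $(v,0)$ with $v\in F$ and the pairs $(v,t)$ with $v\notin L$, $0<t<1$. The former map bijectively onto $F$. Among the latter, by the two properties above,

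- those with $t<\lambda$ map bijectively onto the part of $S^3$ over the black regions;
- those with $t>\lambda$ map bijectively onto the part over the white regions;
- those with $t=\lambda$ map bijectively onto the vectors that leave black and enter white, that is, onto $p^{-1}(P)\setminus F$.

These four sets partition $S^3$. So the induced map is a continuous bijection from a compact space onto $S^3$, and hence a homeomorphism. $\square$

This proves the theorem of the introduction.

**Remark 1.** In [AC] the fibration is the argument of

$$f(x)+i\eta\,df_x(u)-\tfrac12\eta^2\chi(x)H_f(x)(u,u),$$

where $f$ is a Morse function with zero set $P$, $H_f$ is its Hessian, $\chi$ is a cut-off function and $\eta$ is small. We neither use this formula nor prove that it defines a fibration. Proving that takes more than choosing $\eta$ small. Away from $P$ and the support of $\chi$, the critical points of the argument are those of $df_x(u)/f(x)$, whatever $\eta$ is. Each local maximum of $\sqrt{1-|x|^2}\,|\nabla f|/|f|$ there produces one. Such a maximum appears if $f$ is made very steep near one point, which can be done without adding critical points to $f$. So the analytic proof also needs a careful choice of $f$, a step that has no counterpart above.

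**Remark 2.** Passing to the smooth category involves nothing about divides. The map $T$ is isotopic, relative to $\partial F$, to a diffeomorphism that is the identity near $\partial F$. This isotopy does not change the open book up to homeomorphism, and it makes the open book smooth and standard near its binding. Homeomorphic pairs consisting of a closed smooth 3-manifold and a smooth link are diffeomorphic [Mo, Mu].

## §3. The monodromy

Orient each edge of $P$ so that black is on its left. Let $s$ be a parameter along the edge and put $\alpha:=\arg u$. At a crossing, two opposite edges arrive and the other two depart, and each quarter joins an arriving band to a departing one. Hence $ds\wedge d\alpha$ orients $F$. With the orientation of $S^3$ given by the complex coordinates $x+iu$, the positive side of each band is its black side.

Choose small disjoint closed disks $U_c$ around the crossings $c$. The oriented surface $N_c:=F\cap p^{-1}(U_c)$ retracts by deformation onto the circle $p^{-1}(c)$, so it is an annulus. The free sides of the arriving bands form one of its boundary circles, and those of the departing bands form the other. Let $Z_c$ be its core. For an inner region $R$, let $Z_R\subset F$ be the core of $A_R$ if $R$ is black, and the core of $A'_R$ if $R$ is white.

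Let $T_b$, $T_\times$ and $T_w$ be the products of the right Dehn twists along the curves of the black inner regions, of the crossings, and of the white inner regions. Within each family the curves are disjoint. The following is the counterpart on Birkhoff's surface of Theorem 2 of [AC], which is stated there on a different page.

**Theorem 2.** *The maps $h_R$ can be chosen so that the monodromy $T$ is isotopic, relative to $\partial F$, to $T_w\circ T_\times\circ T_b$.*

**Proof.** We make a specific choice $\rho_R$ of the map $\rho$ in the Lemma. Outside the interiors of the disks $U_c$, let $\rho_R$ reflect $u$ in the tangent line of $P$. Over a corner of $\hat R$ cut off by $U_c$, the parts of $A_R$ and $A'_R$ are disks, each made of two band ends glued along a quarter. There $\rho_R$ is already prescribed on the boundary, by the reflection and by the identity of $\gamma_R\cup\bar\gamma_R$, and we extend it by coning. Like $S_b$ and $S_w$, these maps assemble into homeomorphisms $\rho_b:F\to F'$ and $\rho_w:F'\to F$, which fix $G_b$ and $G_w$ respectively.

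*The regions.* Let $R$ be inner. Take for $a$ the half circle of inward vectors at a point of an edge outside the disks $U_c$, run from $\gamma_R$ to $\bar\gamma_R$. Then $a\cdot\rho_R(a)^{-1}$ is the full circle run counterclockwise, so $k=1$ and

$$h_R(\cdot,1)=\rho_R\circ\tau_R=\tau'_R\circ\rho_R,\qquad \tau'_R:=\rho_R\circ\tau_R\circ\rho_R^{-1}.$$

If $R$ is black, $a$ runs in $F$ in the direction $\partial_\alpha$, and $\tau_R$ adds a loop in the direction $\partial_s$. If $R$ is white, $\rho_R(a)$ runs in $F$ in the direction $-\partial_\alpha$, and $\tau'_R$ adds a loop in the direction $-\partial_s$. Both are turns to the right. For an outer region, $h_R(\cdot,1)=\rho_R$. Therefore $S_b=\rho_b\circ T_b$ and $S_w=T_w\circ\rho_w$, so that

$$T=T_w\circ(\rho_w\circ\rho_b)\circ T_b.$$

*The crossings.* Outside the annuli $N_c$ the two reflections cancel, and $\rho_w\circ\rho_b$ is the identity. It preserves each $N_c$ and fixes $\partial N_c$, so its isotopy class there is determined by the image of one arc across $N_c$.

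Take a closed white quarter $q$ at $c$, run counterclockwise. It goes from the forward tangent of an arriving edge to that of a departing edge, so it crosses $N_c$ in the sense of increasing $s$. The map $\rho_b$ fixes $q$. The vectors inside $q$ enter a corner of a white region $R$. So $\rho_w(q)$ is an arc with the same ends as $q$, lying in the disk formed by $A'_R$ over that corner.

This disk contains the other three quarters of $p^{-1}(c)$. Hence $\rho_w(q)$ is homotopic in $N_c$, with fixed ends, to the clockwise arc through those three quarters. Thus $\rho_w\circ\rho_b$ adds to $q$ one loop in the direction $-\partial_\alpha$, which is again a turn to the right. It follows that $\rho_w\circ\rho_b$ is isotopic to $T_\times$. $\square$

**Remark 3.** If $P$ has $r$ arcs and $\delta$ crossings, it has $2\delta+r$ edges and $\delta-r+1$ inner regions. The page is made of $2\delta+r$ bands, attached to $\delta$ circles along $4\delta$ arcs, so $\chi(F)=r-2\delta$. Its first Betti number and the number of twists in Theorem 2 are both $2\delta-r+1$, in agreement with [AC].

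## §4. Examples and extensions

For a diameter of $D$, the page is a disk and the link is the unknot. For two crossing diameters, the page is an annulus and $T$ is one right twist, which gives the positive Hopf link. For an arc with one loop, the page is a torus with one hole. The curves of the loop and of the crossing meet once, and the product of their twists is the monodromy of the trefoil.

The proof of Theorem 1 used only the coloring and the shape of the regions. It therefore also covers the extensions of fiberedness indicated in [AC, §4]. One may allow closed branches, and replace $D$ by a compact connected oriented surface and $S^3$ by its bundle of tangent directions with the circles over the boundary collapsed. It suffices that the regions can be colored, and that each $\hat R$ is a disk meeting the boundary of the surface in at most one arc. Turns of $u$ are then counted in a trivialization of the tangent bundle over $\hat R$.

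If a connected divide in $D$ has only closed branches, the region $R$ along $\partial D$ is an annulus. Then $Y_R$ is a solid torus with core $\partial D$, and $\gamma_R$ again generates $\pi_1(Y_R)$. This is all that the Lemma needs, so Theorem 1 holds in this case too.
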